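\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\n}{\nabla}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf On the Einstein-Dirac-Maxwell equations\\ with an arbitrary number of fermions}
\author{Claude}
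\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for any non-extremal charge to mass ratio and for small mass, the Einstein-Dirac-Maxwell equations have smooth, stationary, asymptotically flat solutions with any number $N\ge1$ of orthonormal spinors and any prescribed half-integer angular momenta. The number of these solutions tends to infinity as the mass tends to zero.
\end{abstract}

\section{Introduction}

A system of $N$ fermions of mass $m>0$ and charge $q$, interacting through the gravitational and electromagnetic fields that they generate, is described by the Einstein-Dirac-Maxwell equations
\begin{equation}\label{EDM}\tag{$\mathcal{EDM}$}
\left\{
\begin{array}{l}
R_{ab}-\frac12Rg_{ab}=8\pi G\,T_{ab},\\[2pt]
\n_bF^{ab}=4\pi q\sum_n\bar\Psi_n\gamma^a\Psi_n,\\[2pt]
i\gamma^aD_a\Psi_n=m\Psi_n,\qquad n=1,\dots,N.
\end{array}
\right.
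\end{equation}
Here $g$ is a metric of signature $(-,+,+,+)$ on $\R\times\RT$, $G>0$ is Newton's constant, $\hbar$ and the speed of light equal one, $F=dA$, $D_a=\n_a-iqA_a$ and
\[
T_{ab}=\frac12\sum_n\im\bar\Psi_n(\gamma_aD_b+\gamma_bD_a)\Psi_n
+\frac1{4\pi}\Big(F_{ac}F_b{}^c-\frac14g_{ab}F_{cd}F^{cd}\Big).
\]
Localized stationary solutions are called particle-like solutions, or Dirac stars. The physical background can be found in \cite{FSY1,RB}.

Most of the literature concerns spherical symmetry. A single spinor cannot have this symmetry, so a whole shell must be filled and $N$ is even. For two fermions in a singlet state, Finster, Smoller \& Yau \cite{FSY1,FSY2} found numerically a ground state and a family of excited states. The ground state, with frequency close to $m$, was constructed rigorously by Rota Nodari \cite{RN1} and Stuart \cite{St} for $q=0$, and in \cite{RN2} for $q^2<Gm^2$. These proofs apply the implicit function theorem at the nondegenerate positive solution of the Choquard equation. Without spherical symmetry, and in particular for a single fermion, we know only of numerical results, due to Herdeiro, Perapechka, Radu \& Shnir \cite{HPRS1,HPRS2}; further non-spherical solutions are predicted in \cite{HKPRS}. Related existence theorems are proved in \cite{CS,EGS} for $G=0$ and in \cite{BW,CSR} for scalar matter.

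Our purpose is to solve \eqref{EDM} for every $N$. Let $\hat g$ be the matrix of the metric induced on the slices $\{t={\rm const}\}$. Spinors are $\mathbb C^4$-valued functions, referred to the frame in which $e_0$ is the future unit normal to the slices and $e_1,e_2,e_3$ are the columns of $\hat g^{-1/2}$. If $\alpha^1,\alpha^2,\alpha^3,\beta$ are the usual Dirac matrices, then $\bar\Psi=\Psi^\dagger\beta$, $\gamma^a=\beta(e_0^a+\sum_l\alpha^le_l^a)$, and the angular momentum operator is
\[
J_3=-i(x_1\partial_2-x_2\partial_1)-\tfrac i2\alpha^1\alpha^2 .
\]
Given $j_1,\dots,j_N\in\frac12+\mathbb Z$, we look for smooth solutions such that:
\begin{itemize}
\item[({\bf s1})] $g$ and $A$ do not depend on $t$, the field $\partial_t$ is timelike, the slices are spacelike, and $\Psi_n(t,x)=e^{-i\omega_nt}\Psi_n(0,x)$;
\item[({\bf s2})] $|\n^p(g-\eta)|+|\n^pA|=O(|x|^{-1-p})$ for all $p\ge0$, where $\eta$ is the Minkowski metric, and each $\Psi_n$ decays exponentially with all its derivatives;
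\item[({\bf s3})] $\irt\Psi_n^\dagger\Psi_{n'}\sqrt{\det\hat g}\,dx=\delta_{nn'}$;
\item[({\bf s4})] $g$ and $A$ are invariant under rotations about the $x_3$-axis, and $J_3\Psi_n=j_n\Psi_n$.
\end{itemize}
Condition ({\bf s3}) says that each spinor describes one particle and that the Pauli principle holds. We prove the following.

\begin{theorem}\label{main}
Let $N\ge1$, $j_1,\dots,j_N\in\frac12+\mathbb Z$ and $\lambda\ge0$, $\lambda\ne1$. Set $s={\rm sign}(1-\lambda)$. There exist a strictly decreasing sequence $\kappa_l\to0$ and numbers $\eps_l>0$ such that, for every $l\ge1$, if
\[
q^2=\lambda Gm^2,\qquad \eps:=|Gm^2-q^2|<\eps_l,
\]
then \eqref{EDM} has a solution satisfying {\rm({\bf s1-4})}, with $0<s\omega_n<m$ for all $n$ and
\begin{equation}\label{eq:freq}
\sum_{n=1}^N\Big(1-\frac{|\omega_n|}m\Big)=\big(\kappa_l+o(1)\big)\eps^2\qquad\hbox{as }\eps\to0.
\end{equation}
\end{theorem}

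We add a few comments:
\begin{itemize}
\item for $N=1$ we obtain a single self-gravitating Dirac particle, with any half-integer angular momentum;
\item for $\lambda=0$ our solutions have $A=0$ and solve the Einstein-Dirac equations;
\item by \eqref{eq:freq}, the number of distinct solutions with given $j_1,\dots,j_N$ tends to infinity as $Gm^2\to0$;
\item for $\lambda>1$ the frequencies are close to $-m$, as for the Maxwell-Dirac waves of \cite{CS};
\item the computations in \cite{FSY1} suggest that some upper bound on $Gm^2$ is necessary. Ours is not explicit, and we treat neither the case $\lambda=1$ nor stability.
\end{itemize}

As $\eps\to0$, \eqref{EDM} turns into a gravitational Hartree system for $N$ orthonormal functions. In general nothing is known about the nondegeneracy of its solutions, so the method of \cite{RN1,RN2,St} is not available. We use instead the idea by which Azzollini, d'Avenia \& Pomponio \cite{ADP} solved the Schr\"odinger-Maxwell equations with a general nonlinearity (see also \cite{JC,K}). One eliminates the field, multiplies the coupling term by a cut-off function and finds min-max critical points of the truncated functional. A Pohozaev identity then shows that, for small coupling, these points lie where the cut-off equals one.

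Two new difficulties appear. The first is that the relativistic correction is not defined on the energy space. We transfer it to a finite dimensional variable, by a device similar to the Moreau-Yosida regularization, and truncate it there. The second is that, without radial symmetry, the matter may split into distant clusters. We prevent this by a logarithmic confinement, which takes the place of the monotonicity trick \cite{J} used in \cite{ADP}. The confinement is removed by means of a Pohozaev type identity expressing the balance of forces across a plane. We also borrow from Lions \cite{L} the control of Lagrange multipliers through the Morse index, and from \cite{ABS,H} the use of harmonic coordinates, with the gauge condition recovered at the end.

Section \ref{fun} contains the variational formulation and the elimination of the fields. Section \ref{lim} gives the estimates for the Hartree system, and in Section \ref{per} we study the truncated functional and prove Theorem \ref{main}. The two appendices deal with the Pohozaev type identity and with regularity, decay and gauge conditions.

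\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\|\cdot\|_p$ and $\|\cdot\|$ are the norms of $L^p(\RT)$ and $H^1(\RT)$, and $\langle\cdot,\cdot\rangle$ is the real part of the $L^2$ product. Vector spaces are real unless otherwise stated;
\item $\D=-i\alpha\cdot\n$ and $\Pi\psi(x)=\beta\psi(-x)$. Thus $\D^2=-\Delta$ and $\D\beta=-\beta\D$, while $J_3$ and $\Pi$ commute with $\D$, with $\beta$ and with each other;
\item $N$-tuples of spinors are rows, on which $N\times N$ matrices act from the right. We write $u^\dagger z=\sum_nu_n^\dagger z_n$, $\rho_u=u^\dagger u$ and $(\Gr u)_{nn'}=\irt u_n^\dagger u_{n'}$;
\item $\phi_u=|x|^{-1}*\rho_u$ and $\Co(\varrho)=\iint\varrho(x)\varrho(y)|x-y|^{-1}dx\,dy\ge0$;
\item $X^p$ is the space of $w\in H^p(\RT,\mathbb C^4)^N$ with $J_3w_n=j_nw_n$ and $\Pi w_n=w_n$;
\item $\HH$ is the space of Hermitian $N\times N$ matrices with $\La_{nn'}=0$ whenever $j_n\ne j_{n'}$.
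\end{itemize}

\section{Functional setting}\label{fun}

A change of the unit of length affects neither $Gm^2$, nor $q$, nor ({\bf s3}). So we may assume
\[
m=\eps^{-1},\qquad G=G_0\eps^3,\qquad q=q_0\sqrt\eps,
\]
where $G_0=|1-\lambda|^{-1}$ and $q_0^2=\lambda G_0$. Note that $G_0-q_0^2=s$.

We describe a time independent metric by the symmetric matrix $k$ such that
\[
\nu g^{ab}=\eta^{ab}+k^{ab},\qquad \nu=\sqrt{-\det g}.
\]
For small $k$, the metric and the frame are smooth functions of $k$. Put $\Theta^a=\partial_bk^{ab}$, $\Theta_a=\eta_{ab}\Theta^b$ and $\mathbf A=(A_1,A_2,A_3)$. We add two gauge fixing terms to the first order Einstein-Maxwell Lagrangian:
\begin{align*}
\mathcal L={}&\frac1{16\pi G}\Big(\nu g^{ab}(\Gamma^c_{ad}\Gamma^d_{bc}-\Gamma^c_{ab}\Gamma^d_{cd})-\frac12\Theta^a\Theta_a\Big)\\
&-\frac1{16\pi}\Big(\nu F_{ab}F^{ab}+2(\dv\mathbf A)^2\Big).
\end{align*}
This is a quadratic form in $(\n k,\n A)$ with coefficients smooth in $k$. Its variational derivatives with respect to $k^{ab}$ and $A_b$ are
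\begin{equation}\label{eq:EL}
\frac1{16\pi G}\Big(R_{ab}+\frac{\partial_a\Theta_b+\partial_b\Theta_a}2\Big),\qquad
\frac1{4\pi}\Big(\partial_a(\nu F^{ab})+\partial_b\dv\mathbf A\Big).
\end{equation}
Let $\tilde k_{ab}=(\eta_{ac}\eta_{bd}-\frac12\eta_{ab}\eta_{cd})k^{cd}$, so that $g_{ab}=\eta_{ab}-\tilde k_{ab}+O(|k|^2)$. The linear part of $R_{ab}$ is $\frac12(\Delta\tilde k_{ab}-\partial_a\Theta_b-\partial_b\Theta_a)$. Hence the linear parts of \eqref{eq:EL} are
\begin{equation}\label{eq:lin}
\frac1{32\pi G}\Delta\tilde k_{ab},\qquad \frac1{4\pi}\eta^{ab}\Delta A_a .
\end{equation}

Next we write $\Psi_n=e^{-i\omega_nt}(\det\hat g)^{-1/4}\psi_n(x)$, so that ({\bf s3}) becomes $\Gr\psi=\mathbf 1$. The integral over $\RT$ of the Dirac Lagrangian $\nu\big(\re(i\bar\Psi_n\gamma^aD_a\Psi_n)-m\bar\Psi_n\Psi_n\big)$ equals $\langle\psi_n,(\omega_n-\mathcal H)\psi_n\rangle$, where $\mathcal H$ is the symmetric operator
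\[
\mathcal H\psi=-\frac i2\big(\mathbf a\cdot\n\psi+\dv(\mathbf a\psi)\big)+m\ell\beta\psi-q(A_0+\mathbf a\cdot\mathbf A)\psi+B\psi .
\]
Here $\ell=(-g^{00})^{-1/2}=1+\frac14\delta_{ab}k^{ab}+O(|k|^2)$ is the lapse and $\mathbf a=\ell\beta(\gamma^1,\gamma^2,\gamma^3)=\alpha+O(|k|)$. The Hermitian matrix $B$ comes from the spin connection. It is linear in $\n k$, with coefficients smooth in $k$.

We rescale the fields and, as in \cite{RN1,St}, the small components of the spinors:
\begin{gather*}
k=\eps^2h,\qquad A=\sqrt\eps\,\A,\qquad f=(h,\A),\\
\psi=u+\eps v,\qquad \beta u=su,\qquad\beta v=-sv,\qquad w=u+v .
\end{gather*}
Then $\mathcal H=\D+\eps^{-1}\beta+s\eps W_\eps(f)$, with
\begin{equation}\label{eq:W}
W_\eps(f)\psi=C_1(\eps,f)\psi+\eps C_2(\eps,f)\n\psi+\eps C_3(\eps,f)(\n f,\psi).
\end{equation}
The coefficients are smooth as long as $\eps^2h$ is small, also across $\eps=0$. Moreover $C_1$ and $C_2$ vanish at $f=0$, and
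\[
W_0(f)=s\Big(\frac14\delta_{ab}h^{ab}\beta-q_0\A_0-q_0\sum_{l=1}^3\alpha^l\A_l\Big).
\]
Similarly $-s\eps^{-1}\mathcal L=\mathcal Q(\eps^2h)(\n f,\n f)$, for a smooth family $\mathcal Q$ of quadratic forms independent of $\eps$. For $\La\in\HH$ we define
\begin{align*}
\E_\eps(w,\La,f)={}&s\langle w,\D w\rangle-2\|v\|_2^2+\langle\psi,W_\eps(f)\psi\rangle\\
&-\tr\La(\Gr\psi-\mathbf 1)+\irt\mathcal Q(\eps^2h)(\n f,\n f).
\end{align*}
If $\La={\rm diag}(\mu_1,\dots,\mu_N)$ and
\begin{equation}\label{eq:om}
\omega_n=sm(1+\eps^2\mu_n),
\end{equation}
then $\E_\eps-\tr\La$ is $-s\eps^{-1}$ times the total action per unit time.

Let $Z=L^{6/5}(\RT)\cap L^2(\RT)$. We take $f$ in the space $Y$ of Newtonian potentials of elements of $Z$, with norm $\|\Delta f\|_Z$. Elements of $Y$ are continuous and vanish at infinity. By the H\"older, Sobolev and Calder\'on-Zygmund inequalities,
\begin{equation}\label{eq:Y}
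\|f\|_\infty+\|f\|_6+\|\n f\|_2+\|\n f\|_6+\|\n^2f\|_Z\le C\|f\|_Y .
\end{equation}
The functional $\E_\eps$ is strongly indefinite in $f$, and we begin by eliminating this variable.

\begin{lemma}\label{le:red}
For every $\bar T>0$ there is $\bar\eps>0$ such that, if $|\eps|<\bar\eps$, $w\in X^2$ and $\|w\|_{H^2}<\bar T$, then $\E_\eps(w,\La,\cdot)$ has a critical point $f_\eps(w)\in Y$, independent of $\La$, with the following properties:
\begin{itemize}
\item[i)] $f_\eps(w)$ is bounded in $Y$, smooth in $(\eps,w)$ and even in $w$. It is invariant under rotations about the $x_3$-axis and under $x\mapsto-x$, and $\A=0$ if $q_0=0$;
\item[ii)] $\I_\eps(w,\La):=\E_\eps(w,\La,f_\eps(w))$ is smooth, and its $L^2$ gradient is a smooth function of $(\eps,w,\La)$ with values in $X^1\times\HH$. Where this gradient vanishes, $\Gr\psi=\mathbf 1$ and $\E_\eps$ is stationary under all variations of $w$ and $f$, symmetric or not;
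\item[iii)] setting $I(u):=\frac12\|\n u\|_2^2-\frac12\Co(\rho_u)$, we have
\[
\I_0(w,\La)=I(u)-\tr\La(\Gr u-\mathbf 1)-2\big\|v-\tfrac s2\D u\big\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, the Euler-Lagrange equation for $f$ can be written as
\begin{equation}\label{eq:f}
\Delta f=\mathsf A(\eps^2h)\n^2f+\eps^2\mathsf B(\eps^2h)(\n f,\n f)+S_\eps(f,\psi),
\end{equation}
with $\mathsf A,\mathsf B$ smooth and $\mathsf A(0)=0$. The source $S_\eps$ is a sum of multilinear terms in $(\psi,\psi)$, $(\psi,\n\psi)$ and $(\n f,\psi,\psi)$, with coefficients smooth in $(\eps,f)$. Since $W_0$ is linear in $f$, $S_0$ does not depend on $f$. A solution $f\in Y$ of \eqref{eq:f} is a critical point, because elements of $Y$ can be approximated by test functions in the norm $\|\cdot\|_\infty+\|\n\cdot\|_2$.

By \eqref{eq:Y} and the embedding $H^2\subset L^\infty\cap W^{1,6}$, each term on the right of \eqref{eq:f} is a smooth $L^\infty$-valued coefficient times a bounded multilinear map into $Z$. So \eqref{eq:f} is a fixed point equation in $Y$ for a map which is smooth in $(\eps,w,f)$, with derivatives bounded on bounded sets for $|\eps|$ small. At $\eps=0$ this map has a value $f_0(w)$ independent of $f$. For $|\eps|$ small it is therefore a contraction of the unit ball centered at $f_0(w)$, and its fixed point $f_\eps(w)$ is smooth in $(\eps,w)$.

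Our choice of frame is $O(3)$-equivariant. Thus $\E_\eps$ is invariant under rotations about the axis and under $x\mapsto -x$, which act on spinors by $e^{i\vartheta J_3}$ and $\Pi$. Equation \eqref{eq:f} is also unchanged when the $w_n$ are multiplied by constant phases and, if $q_0=0$, when $\A$ changes sign. Uniqueness of the fixed point gives i).

The gradient of $\I_\eps$ is the partial gradient of $\E_\eps$ at $f=f_\eps(w)$. Its $w$-component is a smooth $H^1$-valued map by \eqref{eq:W}, because $\n^2f\,\psi$, $\n f\,\n\psi$ and $\n f\,\n f\,\psi$ are bounded multilinear maps into $L^2$. By i), the gradient with respect to all variations lies in $X^1\times\HH$. This proves ii).

Finally $u^\dagger\alpha^lu=0$, so $\langle u,W_0(f)u\rangle=\irt(\frac14\delta_{ab}h^{ab}-sq_0\A_0)\rho_u$. By \eqref{eq:lin}, at $\eps=0$ we get
\[
\Delta\tilde h_{ab}=8\pi sG_0\rho_u\delta_{ab},\qquad\Delta\A_0=4\pi q_0\rho_u,\qquad\A_1=\A_2=\A_3=0 .
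\]
Since $\frac14\delta_{ab}h^{ab}=\frac12\tilde h_{00}$, it follows that
\[
\tfrac14\delta_{ab}h^{ab}-sq_0\A_0=-s(G_0-q_0^2)\phi_u=-\phi_u .
\]
The terms of $\E_0$ containing $f$ are one linear and one quadratic. At the critical point their sum is half the linear one, namely $-\frac12\Co(\rho_u)$. Completing the square in $v$ we obtain iii).
\end{proof}

The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{le:sol}
Let $\bar T>0$ and let $\eps>0$ be small enough, depending on $\bar T$. Every critical point $(w,\La)$ of $\I_\eps$ with $\|w\|_{H^2}<\bar T$ and $-\bar T<\La<0$ yields a solution of \eqref{EDM} satisfying {\rm({\bf s1-4})}. Its frequencies are given by \eqref{eq:om}, where the $\mu_n$ are the eigenvalues of $\La$.
\end{lemma}

\section{The limit problem}\label{lim}

We set $L_u=-\frac12\Delta-\phi_u$ and
\[
V=\{u\in X^1\mid\beta u=su\},\qquad\M=\{u\in V\mid\Gr u=\mathbf 1\}.
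\]
We denote by $\Sigma$ the Hilbert space of those $u\in V$ with $|x|u\in L^2$. For $u\in V$, both $\rho_u$ and $\phi_u$ are even and axially symmetric, and $\phi_u$ vanishes at infinity. By Hardy's inequality, $u\mapsto\phi_u$ is a continuous quadratic map from $H^1$ to $W^{1,\infty}$, and
\begin{equation}\label{eq:hardy}
\|\phi_u-\phi_{u'}\|_\infty\le2\|u-u'\|_2\|\n(u+u')\|_2 .
\end{equation}
In particular $I(u)\ge\frac12\|\n u\|_2^2-N^{3/2}\|\n u\|_2$ on $\M$. Hence $\|\n u\|_2\le C_0:=2N^{3/2}$ whenever $u\in\M$ and $I(u)\le0$.

\begin{lemma}\label{le:mass}
For every $\delta>0$ there exist $R,\theta>0$ such that, if $u\in\M$, $I(u)\le0$ and $\phi_u(y)\ge\delta$, then $\int_{B_R(y)}\rho_u\ge\theta$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz and Hardy inequalities,
\[
\phi_u(y)\le\frac NR+2C_0\Big(\int_{B_R(y)}\rho_u\Big)^{1/2}.
\]
It suffices to take $R=2N/\delta$.
\end{proof}

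For $d\ge1$ let $\Gamma_d$ be the set of odd maps $\gamma:S^d\to\M\cap\Sigma$ which are continuous in the norm of $\Sigma$, and let
\[
c_d:=\inf_{\gamma\in\Gamma_d}\max_{S^d}I\circ\gamma .
\]

\begin{lemma}\label{le:cd}
We have $-\infty<c_d<0$ for all $d$, and $c_d\to0$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Choose mutually orthonormal test spinors $z_{n,p}$, for $1\le n\le N$ and $0\le p\le d$, such that $(z_{1,p},\dots,z_{N,p})\in V$. Then $\gamma(t)_n=\sum_pt_pz_{n,p}$ defines an element of $\Gamma_d$. Since
\[
I\big(a^{3/2}u(a\,\cdot)\big)=\frac{a^2}2\|\n u\|_2^2-\frac a2\Co(\rho_u),
\]
a dilation with $a$ small gives $c_d<0$. The lower bound on $I$ gives $c_d>-\infty$.

Now fix $\delta>0$ and let $\M_\delta=\{u\in\M\mid I(u)\le-\delta\}$. On this set $\max\phi_u\ge2\delta/N$. By Lemma \ref{le:mass}, each $u\in\M_\delta$ has mass at least $\theta$ in some ball of radius $R$. Tile $\RT$ with cubes $Q_1,Q_2,\dots$ of side $a$ and put $m_p(u)=a^{-3/2}\int_{Q_p}u\in\mathbb C^{4N}$. Then $\sum_p|m_p(u)|^2\le N$ and, by Poincar\'e's inequality,
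\[
\int_{Q_p}\rho_u\le|m_p(u)|^2+Ca^2\int_{Q_p}|\n u|^2 .
\]
Fix $a$ with $Ca^2C_0^2\le\theta/2$, and sum over the cubes which meet the ball. We find $\theta'>0$, independent of $u\in\M_\delta$, such that $|m_p(u)|>\theta'$ for at least one $p$. This happens for at most $L:=\lfloor N/\theta'^2\rfloor$ indices. The map
\[
u\mapsto\Big(\sum_pp^{-l}\big(|m_p(u)|-\theta'\big)^+m_p(u)\Big)_{l=0,\dots,L-1}\in\mathbb C^{4NL}
\]
is odd, and it is continuous because the sums are locally finite. It does not vanish on $\M_\delta$, since Vandermonde matrices with distinct nodes are invertible. By the Borsuk-Ulam theorem, no $\gamma\in\Gamma_d$ takes values in $\M_\delta$ when $d\ge8NL$. For such $d$ we get $c_d\ge-\delta$.
\end{proof}

For a fixed $\mu>0$ we now consider the problem
\begin{equation}\label{eq:P}
\left\{
\begin{array}{l}
L_uu+\sigma|x|^2u-u\La=b\quad\hbox{in }\RT,\\[2pt]
u\in\M,\quad I(u)\le0,\quad\La\in\HH,\quad\La\le-\mu,
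\end{array}
\right.
\end{equation}
where $\sigma\ge0$, $\|b\|_2\le1$, and $u\in\Sigma$ if $\sigma>0$. Let $\Omega_u$ be the compact set $\{\phi_u\ge\mu/2\}$. From now on $R$ and $\theta$ are the constants of Lemma \ref{le:mass} for $\delta=\mu/2$, so that
\begin{equation}\label{eq:core}
\int_{B_R(y)}\rho_u\ge\theta\qquad\hbox{for all }y\in\Omega_u .
\end{equation}
Testing \eqref{eq:P} with $u$ shows that $\Omega_u\cup\supp b$ is not empty. The following is our main a priori estimate.

\begin{lemma}\label{le:T}
There exist $C,T>0$, depending only on $N$ and $\mu$, such that for any solution of \eqref{eq:P}:
\begin{itemize}
\item[i)] if $\Omega\supset\Omega_u\cup\supp b$, then $\irt e^{\sqrt\mu\dist(x,\Omega)}(|\n u|^2+\rho_u)\le C$;
\item[ii)] if $b=0$, then $\Omega_u\subset B_T$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Test the equation with $\varpi u$, where $\varpi=\exp(\sqrt\mu\min\{\dist(x,\Omega),p\})$. We have
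\[
\tfrac12|\n\varpi||u||\n u|\le\tfrac14\varpi\big(|\n u|^2+\mu\rho_u\big),
\]
and $\varpi=1$ on $\Omega$. Therefore
\[
\frac14\irt\varpi\big(|\n u|^2+\mu\rho_u\big)\le\irt\varpi\Big(\phi_u-\frac\mu2\Big)\rho_u+\sqrt N\le N\|\phi_u\|_\infty+\sqrt N .
\]
We conclude by letting $p\to\infty$.

ii) Let $y\in\Omega_u$ have maximal norm $L$, suppose that $L$ is large, and put $\mathbf e=y/L$. Note that $-y\in\Omega_u$. By \eqref{eq:core}, $\Omega_u$ contains at most $n_0=N/\theta$ points with mutual distances at least $2R$. So the set $\{x\cdot\mathbf e\mid x\in\Omega_u\}$ is covered by at most $n_0$ intervals of length $4R$. If $L>8Rn_0$, some $t_0\in[-L/2,L/2]$ has distance at least $L/(4n_0)$ from this set.

Fix a smooth nondecreasing function $\zeta_0$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$. Let $\zeta(x)=\zeta_0(x\cdot\mathbf e-t_0)$, and denote by primes its derivatives in the direction $\mathbf e$. In Appendix \ref{appA} we prove the Pohozaev type identity
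\begin{multline}\label{eq:poho}
\irt\zeta'|\partial_{\mathbf e}u|^2-\frac14\irt\zeta'''\rho_u=2\sigma\irt(x\cdot\mathbf e)\,\zeta\rho_u\\
+\frac12\iint\big(\zeta(x)-\zeta(x')\big)\frac{(x-x')\cdot\mathbf e}{|x-x'|^3}\rho_u(x)\rho_u(x')\,dx\,dx' .
\end{multline}
By i) with $\Omega=\Omega_u$, the left hand side is at most $Ce^{-\sqrt\mu L/(4n_0)}$. The first term on the right is nonnegative, because $\rho_u$ is even and $\zeta_0$ is nondecreasing. The last integrand is also nonnegative. Restricting it to $B_R(y)\times B_R(-y)$, where $\zeta(x)-\zeta(x')=1$, and using \eqref{eq:core}, we obtain
\[
\theta^2L^{-2}\le Ce^{-\sqrt\mu L/(4n_0)} .
\]
This bounds $L$.
\end{proof}

\begin{lemma}\label{le:comp}
Let $(u^l,\La^l)$ solve \eqref{eq:P} with $\sigma_l\to0$ and $b^l\to b$ in $L^2$. Assume that the sets $\Omega_{u^l}\cup\supp b^l$ lie in a fixed ball. Then $\irt|x|^2\rho_{u^l}$ is bounded, and a subsequence converges in $H^1\times\HH$ to a solution of \eqref{eq:P} with $\sigma=0$. If all $\sigma_l$ vanish and $b^l\to b$ in $H^1$, it converges in $H^3\times\HH$.
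\end{lemma}

\begin{proof}
By i) of Lemma \ref{le:T} the moments are bounded and, along a subsequence, $u^l\to u$ in $L^2$ and weakly in $H^1$. Thus $u\in\M$, and $\phi_{u^l}\to\phi_u$ uniformly by \eqref{eq:hardy}. Pairing the equation with the components of $u^l$ shows that $\La^l$ is bounded, so we may assume $\La^l\to\La$ and pass to the limit. Testing the equations with $u^l$ and $u$ gives $\|\n u^l\|_2\to\|\n u\|_2$. In the last case $-\frac12\Delta u^l=\phi_{u^l}u^l+u^l\La^l+b^l$ converges in $H^1$.
\end{proof}

\section{The perturbed functional}\label{per}

In \cite{ADP} the coupling term is defined on the whole energy space, and it is multiplied by a cut-off depending on a Lebesgue norm. Here $\I_\eps-\I_0$ makes sense only on a ball of $H^2$. We will replace it by a truncated function $r$ of finitely many variables. We first study perturbations of this kind, and then we construct $r$.

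Fix $d\ge1$ and put $c=c_d$. Let $E\subset V\cap C_0^\infty$ be a finite dimensional space with the $L^2$ product, and let $P$ be the $L^2$-orthogonal projection onto $E$. Given $M>0$, $\tau>0$ and an even function $r\in C_0^\infty(E)$, we define on $\mathcal X=(\M\cap\Sigma)\times E$
\[
I_{r,\tau}(u,\xi)=I(u)+M\|Pu-\xi\|_2^2+r(\xi)+\tau\log\Big(1+\irt|x|^2\rho_u\Big).
\]
Its critical points satisfy, for some $\La\in\HH$,
\begin{equation}\label{eq:crit}
L_uu+\sigma|x|^2u-u\La=M(\xi-Pu)=-\tfrac12\n r(\xi),
\end{equation}
where $\sigma>0$ is given by
\begin{equation}\label{eq:sigma}
\sigma\Big(1+\irt|x|^2\rho_u\Big)=\tau .
\end{equation}
All the terms of \eqref{eq:crit} have the symmetries of $V$, so the equation holds against arbitrary test functions. Identity \eqref{eq:sigma} is the reason for the logarithm: it makes $\sigma\irt|x|^2\rho_u$ small at every critical point.

We use the classical Morse index estimate for min-max levels (see \cite{LS} and \cite[Chapter 10]{Gh}).

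\begin{theorem}\label{th:morse}
Let $\mathcal X$ be a closed smooth submanifold of a separable Hilbert space, with $\mathcal X=-\mathcal X$ and $0\notin\mathcal X$. Let $\Phi\in C^\infty(\mathcal X)$ be even and bounded below. Assume that $\Phi$ satisfies the Palais-Smale condition and that its Hessian is Fredholm at every critical point. If the set $\Gamma$ of odd continuous maps $S^d\to\mathcal X$ is not empty, then at the level $\inf_{\gamma\in\Gamma}\max\Phi\circ\gamma$ there is a critical point with Morse index at most $d+1$.
\end{theorem}

Let $c_{r,\tau}$ be this level for $\Phi=I_{r,\tau}$. Using the maps $(\gamma,P\gamma)$ with $\gamma\in\Gamma_d$ for the upper bound, we get
\begin{equation}\label{eq:level}
c-\|r\|_\infty\le c_{r,\tau}\le c+\|r\|_\infty+o(1)\qquad\hbox{as }\tau\to0 .
\end{equation}

\begin{lemma}\label{le:mu}
There exist $\mu,\delta_0>0$, independent of $E$ and $M$, such that for $\tau+\|r\|_{C^2}<\delta_0$ the functional $I_{r,\tau}$ has a critical point at level $c_{r,\tau}$ with $I(u)\le c/2$ and $\La\le-\mu$.
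\end{lemma}

\begin{proof}
The sublevels of $I_{r,\tau}$ are bounded in $\Sigma\times E$, and $\Sigma$ embeds compactly in $L^2$. So, along a subsequence of any Palais-Smale sequence, $u^l$ converges in $L^2$, $\xi^l$ and the multipliers converge, and the numbers $\sigma_l$ given by \eqref{eq:sigma} tend to some $\sigma>0$. By \eqref{eq:hardy}, $(-\frac12\Delta+\sigma|x|^2)u^l$ converges in the dual $\Sigma'$. This operator is an isomorphism from $\Sigma$ to $\Sigma'$, so $u^l$ converges in $\Sigma$. Likewise, the Hessian is a compact perturbation of a coercive form. Theorem \ref{th:morse} gives a critical point $(u,\xi)$ at level $c_{r,\tau}$ with index at most $d+1$. By \eqref{eq:level}, $I(u)\le c/2$ if $\delta_0$ is small.

It follows that $\max\phi_u\ge|c|/N$. By Lemma \ref{le:mass}, $u$ has mass at least $\theta_1$ in a ball $B_{R_1}(y)$, where $\theta_1,R_1$ depend only on $c$ and $N$. Since $\rho_u$ is axially symmetric and has integral $N$, the distance from $y$ to the axis is bounded. Enlarging $R_1$, and recalling that $\rho_u$ is even, we may assume $y=(0,0,y_3)$ with $y_3\ge0$. Then
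\begin{equation}\label{eq:low}
\phi_u(x)\ge\frac{\theta_1}{|x-y|+R_1},\qquad\sigma(1+|y|^2)\le C\tau,
\end{equation}
where the second inequality follows from \eqref{eq:sigma}.

We now argue as in \cite{L}. For each $n$ fix a complex space $F_n$ of dimension $N+d+1$, consisting of test spinors $z$ supported in $\{x_3>0\}$ with $\beta z=sz$ and $J_3z=j_nz$. After dilating these spaces, we find $\mu>0$ such that
\[
\frac12\|\n z\|_2^2-\irt\frac{\theta_1|z|^2}{|x|+R_1}\le-2\mu\|z\|_2^2\qquad\hbox{for all }z\in F_n\hbox{ and all }n.
\]
For $z\in F_n$ put $\tilde z=z(\cdot-y)+\Pi[z(\cdot-y)]$. The two terms have disjoint supports, so \eqref{eq:low} gives
\[
\langle\tilde z,(L_u+\sigma|x|^2)\tilde z\rangle\le(-2\mu+C\tau)\|\tilde z\|_2^2 .
\]
Let $\mu'$ be an eigenvalue of $\La$. Since $\La\in\HH$, there are an index $n$ and a unit row vector $t$ with $t\La=\mu't$ and $t_{n'}=0$ for $j_{n'}\ne j_n$. The $z\in F_n$ for which $\tilde z$ is orthogonal, in the complex sense, to $u_1,\dots,u_N$ form a space of real dimension at least $2d+2$. For such $z$ let $U=(t_1\tilde z,\dots,t_N\tilde z)$. Then $(U,PU)$ is tangent to $\mathcal X$. Both $-\Co$ and the logarithmic term are concave in $\rho_u$. Hence half the Hessian in the direction $(U,PU)$ is at most
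\[
\langle U,(L_u+\sigma|x|^2)U-U\La\rangle+\|r\|_{C^2}\|U\|_2^2\le\big(-2\mu+C\tau-\mu'+\|r\|_{C^2}\big)\|\tilde z\|_2^2 .
\]
Since $2d+2>d+1$, the last bracket cannot be negative. Thus $\mu'\le-\mu$ if $\delta_0$ is small.
\end{proof}

We fix this $\mu$, and the corresponding $R,\theta,T$ of Section \ref{lim}. Let
\[
K=\{(u,\La)\in\M\times\HH\mid L_uu=u\La,\ \La\le-\mu,\ I(u)=c\}.
\]
By Lemmas \ref{le:T} and \ref{le:comp}, $K$ is compact in $H^3\times\HH$. On $K$ the virial identity $\|\n u\|_2^2=\frac12\Co(\rho_u)$ holds (see Appendix \ref{appA}). Hence $c=-\frac14\Co(\rho_u)$ and
\begin{equation}\label{eq:trace}
\tr\La=\tfrac12\|\n u\|_2^2-\Co(\rho_u)=3c\qquad\hbox{on }K.
\end{equation}
We also set $E^*=\{\xi\in E\mid\|\xi\|_2^2>N-\theta/2\}$.

\begin{lemma}\label{le:stab}
Fix $E$ and $M$. Let $r_\eps\in C_0^\infty(E)$ be even functions supported in $E^*$, with $\|r_\eps\|_{C^2}\to0$ as $\eps\to0$. For $\eps$ small there is $(u^\eps,\xi^\eps,\La^\eps)\in\M\times E\times\HH$ solving \eqref{eq:crit} with $\sigma=0$ and $r=r_\eps$. As $\eps\to0$, the distance from $(u^\eps,\La^\eps)$ to $K$ in $H^3\times\HH$ tends to zero. In particular $K\ne\emptyset$.
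\end{lemma}

\begin{proof}
Let all the elements of $E$ be supported in $B_{T'}$. Consider any solution of \eqref{eq:crit} with $r=r_\eps$ and $\sigma\ge0$ which satisfies the conditions of \eqref{eq:P}, where $b=-\frac12\n r_\eps(\xi)\in E$. We claim that, for $\eps$ small,
\begin{equation}\label{eq:ball}
\Omega_u\cup\supp b\subset B_{T+T'+R}.
\end{equation}
If $\xi\notin E^*$, then $b=0$ and we apply ii) of Lemma \ref{le:T}. If $\xi\in E^*$, we use $\|Pu-\xi\|_2\le\|r_\eps\|_{C^1}/(2M)$ to get
\[
\int_{B_{T'}}\rho_u\ge\|Pu\|_2^2>N-\theta .
\]
By \eqref{eq:core}, every ball $B_R(y)$ with $y\in\Omega_u$ then meets $B_{T'}$. This proves \eqref{eq:ball}.

Fix $\eps$ small, take the critical points of Lemma \ref{le:mu} and let $\tau\to0$. We have $\sigma\le\tau$, so Lemma \ref{le:comp} applies. It yields a limit $(u^\eps,\xi^\eps,\La^\eps)$ solving \eqref{eq:crit} with $\sigma=0$, and it shows that the logarithmic term tends to zero. By \eqref{eq:level},
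\[
|I(u^\eps)-c|\le2\|r_\eps\|_\infty+\frac{\|r_\eps\|_{C^1}^2}{4M}.
\]
The limit again satisfies \eqref{eq:P}, hence \eqref{eq:ball}. By Lemma \ref{le:comp}, any sequence $\eps\to0$ has a subsequence along which $(u^\eps,\La^\eps)$ converges in $H^3\times\HH$ to a point of $K$. The choice $r_\eps=0$ shows that $K\neq\emptyset$.
\end{proof}

We now choose $E$ and $M$. For $(u,\La)\in K$, half the second derivative at $u$ of the functional $I-\tr\La(\Gr(\cdot)-\mathbf 1)$ is
\[
Q_{u,\La}(z)=\langle z,L_uz-z\La\rangle-2\,\Co(\re u^\dagger z).
\]
Put $a_0=\frac12\min\{\frac12,\mu\}$ and $PK=\{Pu\mid(u,\La)\in K\}$.

\begin{lemma}\label{le:E}
We can choose $E$ and $M$ so that $PK\subset E^*$, the map $(u,\La)\mapsto Pu$ is injective on $K$, and
\begin{equation}\label{eq:coer}
Q_{u,\La}(z)+M\|Pz\|_2^2\ge a_0\|z\|^2\qquad\hbox{for all }z\in V,\ (u,\La)\in K .
\end{equation}
\end{lemma}

\begin{proof}
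Let $E_l\subset V\cap C_0^\infty$ be increasing finite dimensional spaces with dense union, and let $P_l$ be their projections. We show that $E=E_l$ and $M=l$ work for large $l$. By compactness $\|u-P_lu\|_2\to0$ uniformly on $K$, which gives the first property.

Suppose that \eqref{eq:coer} fails along a sequence $l\to\infty$, at $(u^l,\La^l)\in K$ and $z^l$ with $\|z^l\|=1$. Then $P_lz^l\to0$, so $z^l\rightharpoonup0$. We may assume that $u^l$ converges in $H^1$. Hence $\irt\phi_{u^l}|z^l|^2\to0$ and $(u^l)^\dagger z^l\to0$ in $L^{6/5}$. It follows that $\liminf_lQ_{u^l,\La^l}(z^l)\ge2a_0$, a contradiction.

Finally, let $(u,\La),(u',\La')\in K$ with $P_lu=P_lu'$, and put $z=u'-u$. Both functions lie in $\M$ and have energy $c$. Taylor's formula and \eqref{eq:coer} give
\[
a_0\|z\|^2\le Q_{u,\La}(z)\le C\|z\|^3,
\]
with $C$ independent of $l$. For large $l$ the norm $\|z\|_2=\|z-P_lz\|_2$ is uniformly small. So is $\|z\|$, because $K$ is bounded in $H^2$. Hence $z=0$, and then $\La=\La'$.
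\end{proof}

We return to the relativistic functional. For $u\in V$ we write $u^\sharp=u+\frac s2\D u$. Fix $\bar T$ larger than $\|u^\sharp\|_{H^2}+|\La|+1$ on $K$, and let $\I_\eps$ be given by Lemma \ref{le:red}. For $\xi\in E$ we set
\[
\I_{\eps,\xi}(w,\La)=\I_\eps(w,\La)+M\|Pu-\xi\|_2^2,\qquad u=\tfrac12(1+s\beta)w .
\]
By iii) of Lemma \ref{le:red}, the critical points of $\I_{0,\xi}$ are the solutions of
\begin{equation}\label{eq:zero}
s\D v-\phi_uu-u\La+M(Pu-\xi)=0,\qquad s\D u-2v=0,\qquad\Gr u=\mathbf 1 .
\end{equation}

\begin{lemma}\label{le:J}
There are an open set $O=-O$ with $PK\subset O\subset E^*$, and a smooth map $(\eps,\xi)\mapsto(w_{\eps,\xi},\La_{\eps,\xi})\in X^2\times\HH$, defined for $|\eps|$ small and $\xi\in O$, such that:
\begin{itemize}
\item[i)] $(w_{\eps,\xi},\La_{\eps,\xi})$ is a critical point of $\I_{\eps,\xi}$, and $(w_{0,Pu},\La_{0,Pu})=(u^\sharp,\La)$ for $(u,\La)\in K$;
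\item[ii)] in a neighbourhood of the set $\{(0,Pu,u^\sharp,\La)\mid(u,\La)\in K\}$, these are the only quadruples $(\eps,\xi,w,\La)$ for which $(w,\La)$ is critical for $\I_{\eps,\xi}$;
\item[iii)] $\J_\eps(\xi):=\I_{\eps,\xi}(w_{\eps,\xi},\La_{\eps,\xi})$ is smooth in $(\eps,\xi)$ and even in $\xi$, and
\[
\n\J_\eps(\xi)=2M(\xi-Pu_{\eps,\xi}),\qquad u_{\eps,\xi}=\tfrac12(1+s\beta)w_{\eps,\xi}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $(u,\La)\in K$, then $(u^\sharp,\La)$ solves \eqref{eq:zero} with $\xi=Pu$. We check that the linearization of \eqref{eq:zero} at this point is a bijection from $X^2\times\HH$ to $X^1\times\HH$. Let $b_1,b_2\in H^1$ and $\Xi\in\HH$ be the right hand sides of the three linearized equations. The second one gives $\dot v=\frac12(s\D\dot u-b_2)$, and the others become
\[
\mathcal T\dot u-u\dot\La=b_1+\tfrac s2\D b_2,\qquad\Gr'(u)\dot u=\Xi,
\]
where $\mathcal T$ is the operator of the coercive form \eqref{eq:coer}. The map $\Gr'(u):V\to\HH$ is onto, since it sends $u\Xi/2$ to $\Xi$. So these are the Lagrange equations of a strictly convex quadratic problem, and they have a unique solution $(\dot u,\dot\La)\in V\times\HH$. We have $\Delta\dot u\in L^2$, hence $\dot u\in H^2$ and $\dot v\in H^1$. The first linearized equation then gives $\D\dot v\in H^1$, that is $\dot v\in H^2$.

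By ii) of Lemma \ref{le:red}, the implicit function theorem applies at every point of $\{0\}\times PK$. By Lemma \ref{le:E} and compactness, $Pu\mapsto(u^\sharp,\La)$ is a well defined continuous map on $PK$. Hence the local solutions glue together on a small neighbourhood, and i) and ii) follow. Evenness is a consequence of ii) and of the invariance under $(w,\xi)\mapsto(-w,-\xi)$. The formula for the gradient follows from i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi\in C_0^\infty(O)$ be even and equal to one near $PK$. We define the truncated relativistic correction
\[
r_\eps(\xi)=\chi(\xi)\big(\J_\eps(\xi)-\J_0(\xi)\big),
\]
extended by zero to $E$. It is even, it is supported in $E^*$, and $\|r_\eps\|_{C^2}\le C\eps$. Let $(u^\eps,\xi^\eps,\La^\eps)$ be given by Lemma \ref{le:stab}.

As $\eps\to0$, $(u^\eps,\La^\eps)$ approaches $K$ in $H^3\times\HH$ and $\xi^\eps-Pu^\eps\to0$. Thus, for $\eps$ small, $\chi=1$ near $\xi^\eps$. By \eqref{eq:crit}, the pair $((u^\eps)^\sharp,\La^\eps)$ solves \eqref{eq:zero} with $\xi=\xi^\eps$. So $u^\eps=u_{0,\xi^\eps}$, by ii) of Lemma \ref{le:J}. Using iii) of the same lemma and \eqref{eq:crit} again, we get
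\[
\n\J_0(\xi^\eps)=2M(\xi^\eps-Pu^\eps)=-\n r_\eps(\xi^\eps)=\n\J_0(\xi^\eps)-\n\J_\eps(\xi^\eps).
\]
Therefore $\n\J_\eps(\xi^\eps)=0$, which means that $Pu_{\eps,\xi^\eps}=\xi^\eps$. The term added to $\I_\eps$ has zero derivative at such a point, and so $(w_{\eps,\xi^\eps},\La_{\eps,\xi^\eps})$ is a critical point of $\I_\eps$.

As $\eps\to0$ this point approaches $\{(u^\sharp,\La)\mid(u,\La)\in K\}$. Hence Lemma \ref{le:sol} applies and provides a solution of \eqref{EDM} satisfying ({\bf s1-4}), with $0<s\omega_n<m$. By \eqref{eq:om} and \eqref{eq:trace},
\[
\sum_n\Big(1-\frac{|\omega_n|}m\Big)=-\eps^2\tr\La_{\eps,\xi^\eps}=\big(-3c_d+o(1)\big)\eps^2 .
\]
By Lemma \ref{le:cd} there are $d_1<d_2<\dots$ such that $c_{d_l}$ increases strictly to zero. We take $\kappa_l=-3c_{d_l}$.
\end{proof}

\appendix

\section{A Pohozaev type identity}\label{appA}

Let $u$ solve \eqref{eq:P} with $b=0$ and let $\mathbf e$ be a unit vector. We prove \eqref{eq:poho} for any smooth function $\zeta$ of $x\cdot\mathbf e$ which is bounded together with its derivatives. The multiplier is the one used in Morawetz estimates.

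Since $(-\frac12\Delta+\sigma|x|^2)u\in L^2$, we have $u\in H^2$ and $\sigma|x|^2u\in L^2$. We may therefore pair the equation with
\[
z=2\zeta\,\partial_{\mathbf e}u+\zeta'u\in H^1 .
\]
The scalar operator $2\zeta\partial_{\mathbf e}+\zeta'$ is skew-symmetric and $\La$ is Hermitian, so $\langle u\La,z\rangle=0$. Moreover
\begin{align*}
\big\langle-\tfrac12\Delta u,z\big\rangle
&=\irt\Big(\zeta'|\partial_{\mathbf e}u|^2+\frac12\partial_{\mathbf e}\big(\zeta|\n u|^2\big)+\frac14\zeta''\partial_{\mathbf e}\rho_u\Big)\\
&=\irt\zeta'|\partial_{\mathbf e}u|^2-\frac14\irt\zeta'''\rho_u,\\
\big\langle(\sigma|x|^2-\phi_u)u,z\big\rangle
&=\irt(\sigma|x|^2-\phi_u)\,\partial_{\mathbf e}(\zeta\rho_u)\\
&=-2\sigma\irt(x\cdot\mathbf e)\,\zeta\rho_u+\irt\zeta\rho_u\,\partial_{\mathbf e}\phi_u .
\end{align*}
Finally
\[
-\irt\zeta\rho_u\,\partial_{\mathbf e}\phi_u=\iint\zeta(x)\frac{(x-x')\cdot\mathbf e}{|x-x'|^3}\rho_u(x)\rho_u(x')\,dx\,dx',
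\]
and the integral converges absolutely by Hardy's inequality. Symmetrizing it in $x$ and $x'$, we obtain \eqref{eq:poho}.

If $\sigma=0$, take $\zeta(x)=a\tanh(x\cdot\mathbf e/a)$, let $a\to\infty$ by dominated convergence, and sum over an orthonormal basis of vectors $\mathbf e$. This gives the virial identity $\|\n u\|_2^2=\frac12\Co(\rho_u)$.

\section{Regularity, decay and gauge conditions}\label{appB}

Here we prove Lemma \ref{le:sol}. Put $f=f_\eps(w)$. The functional $\E_\eps$ is invariant under $(w,\La)\mapsto(wU,U^*\La U)$ for unitary $U$. Diagonalizing each block of $\La$, we may assume $\La={\rm diag}(\mu_n)$ and still $w\in X^2$. Then $f$ solves \eqref{eq:f}, $\Gr\psi=\mathbf 1$ and $\mathcal H\psi_n=\omega_n\psi_n$, with $0<s\omega_n<m$. By \eqref{eq:Y},
\begin{equation}\label{eq:small}
\|k\|_\infty+\|\n k\|_3\le C(\bar T)\eps^2 .
\end{equation}
For small $\eps$, therefore, $\partial_t$ is timelike, the slices are spacelike, and the principal parts of the two equations are small perturbations of $\Delta$ and $\D$. In the first three steps the constants may depend on $\eps$.

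\medskip\noindent{\it Step 1: regularity.}
We have $f,\psi\in C^{0,1/2}$ and $\n f,\n\psi\in L^6$. The lower order terms of \eqref{eq:f} are in $L^3_{loc}$, so $f\in W^{2,3}_{loc}$. These terms are then in $L^6_{loc}$, so $f\in W^{2,6}_{loc}\subset C^{1,1/2}_{loc}$. Schauder estimates, applied alternately to the Dirac equation and to \eqref{eq:f}, give $\psi\in C^{1,1/2}_{loc}$, $f\in C^{2,1/2}_{loc}$, and so on. The estimates are uniform on unit balls, so all derivatives of $f$ and $\psi$ are bounded. In particular $f$ and $\n f$ vanish at infinity.

\medskip\noindent{\it Step 2: decay of the spinors.}
Since $|\omega_n|<m$, the operator $\D+m\beta-\omega_n$ is an isomorphism from $H^1$ to $L^2$. It sends $\psi_n$ to $-s\eps W_\eps(f)\psi_n$, and the coefficients of $W_\eps(f)$ vanish at infinity. For $\varpi=e^{a\min\{|x|,p\}}$ with $0<a\le1$ we deduce
\[
\|\varpi\psi_n\|\le Ca\|\varpi\psi_n\|_2+\tfrac12\|\varpi\psi_n\|+C,
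\]
with $C$ independent of $a$ and $p$. Taking $a$ small and letting $p\to\infty$, we get $e^{a|x|}\psi_n\in H^1$. By interpolation with Step 1, $\psi$ decays exponentially with all its derivatives, and so does $S_\eps(f,\psi)$.

\medskip\noindent{\it Step 3: decay of the fields.}
Let $|x|=2L$ be large and set $\varphi(y)=f(x+Ly)$ for $y\in B_1$. Then $\varphi$ solves \eqref{eq:f} with a source whose derivatives of every order are $O(L^{-2})$. Thus
\[
|\Delta\varphi|\le C\big(|\varphi||\n^2\varphi|+|\n\varphi|^2+L^{-2}\big).
\]
Let $\zeta\in C_0^\infty(B_1,[0,1])$ equal one on $B_{1/2}$. With all norms taken on $B_1$, put $\mathcal N=\|\zeta^2\n^2\varphi\|_4+\|\zeta\n\varphi\|_4$. Integrating by parts in $\int\zeta^8|\n\varphi|^8$ and in $\int\zeta^4|\n\varphi|^4$, we find
\[
\|\zeta\n\varphi\|_8^2\le C\|\varphi\|_\infty\mathcal N,\qquad\|\zeta\n\varphi\|_4^2\le C\|\varphi\|_4\,\mathcal N .
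\]
The Calder\'on-Zygmund inequality for $\zeta^2\varphi$ then gives
\[
\mathcal N\le C\big(\|\varphi\|_\infty\mathcal N+(\|\varphi\|_4\,\mathcal N)^{1/2}+\|\varphi\|_4+L^{-2}\big).
\]
Since $\|\varphi\|_\infty\to0$ as $L\to\infty$, we obtain $\mathcal N\le C(\|\varphi\|_4+L^{-2})$. In particular $\varphi$ is bounded in $C^{1,1/4}(B_{1/2})$. Regarding the equation as linear in $\varphi$, we get from Schauder estimates
\begin{equation}\label{eq:scale}
\|\varphi\|_{C^p(B_{1/4})}\le C_p\big(\|\varphi\|_4+L^{-2}\big)\qquad\hbox{for all }p .
\end{equation}
Now $f\in L^6$ gives $\|\varphi\|_4=O(L^{-1/2})$. By \eqref{eq:scale} and \eqref{eq:f}, $\Delta f=O(|x|^{-3})$. Since $f$ is a Newtonian potential, $f=O(|x|^{-3/4})$. Repeating the argument, $\Delta f=O(|x|^{-7/2})$ and $f=O(|x|^{-1})$. A last use of \eqref{eq:scale} proves ({\bf s2}).

\medskip\noindent{\it Step 4: the gauge conditions.}
The equations $\mathcal H\psi_n=\omega_n\psi_n$ are the Dirac equations in \eqref{EDM}. We use three standard facts about their solutions (see \cite{FSY1,FSY2} and \cite[Chapter 12]{W}):
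\begin{itemize}
\item the current $\mathsf J^a=q\sum_n\bar\Psi_n\gamma^a\Psi_n$ is divergence free;
\item under any variation of the frame and of the spinors, the Dirac-Maxwell Lagrangian varies by $-\frac12\nu T_{ab}\,\delta g^{ab}$ plus a divergence;
\item if the Maxwell equations also hold, then $\n^aT_{ab}=0$.
\end{itemize}
For our variations, the divergence in the second item is that of a time independent field with compact support in $x$, so its integral over $\RT$ vanishes. By \eqref{eq:EL}, the stationarity of $\E_\eps$ in $f$ therefore reads
\begin{align}
\partial_a(\nu F^{ab})+\partial_b\dv\mathbf A&=-4\pi\nu\mathsf J^b,\label{eq:M}\\
R_{ab}+\tfrac12\mathsf M_{ab}&=8\pi G\big(T_{ab}-\tfrac12g_{ab}g^{cd}T_{cd}\big),\label{eq:Ein}
\end{align}
where $\mathsf M_{ab}=\partial_a\Theta_b+\partial_b\Theta_a$. Applying $\partial_b$ to \eqref{eq:M} gives $\Delta\dv\mathbf A=0$. By the decay, $\dv\mathbf A=0$, and the Maxwell equations hold.

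From \eqref{eq:Ein} and the contracted Bianchi identity we now get
\[
\n^a\big(\mathsf M_{ab}-\tfrac12g_{ab}g^{cd}\mathsf M_{cd}\big)=0 .
\]
If $g$ is replaced by $\eta$, the left hand side becomes $\Delta\Theta_b$. Hence, with an absolute constant,
\[
|\Delta\Theta|\le C\big(|k||\n^2\Theta|+|\n k||\n\Theta|\big).
\]
By Step 3, $\Theta\in H^2$. Using \eqref{eq:small} and Sobolev's inequality,
\[
\|\n^2\Theta\|_2=\|\Delta\Theta\|_2\le C\big(\|k\|_\infty\|\n^2\Theta\|_2+\|\n k\|_3\|\n\Theta\|_6\big)\le C(\bar T)\eps^2\|\n^2\Theta\|_2 .
\]
For small $\eps$ this forces $\Theta=0$, and \eqref{eq:Ein} reduces to the Einstein equations. Conditions ({\bf s1}), ({\bf s3}) and ({\bf s4}) hold by construction and by i) of Lemma \ref{le:red}. \qed

\end{document}
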